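\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{\subsection[#1]{\raggedright\normalfont\itshape #1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}[2]{\left[\frac{#1}{#2}\right]}

\title{Primitive prime divisors in polynomial orbits\\ via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

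\maketitle

\begin{abstract}
Ingram and Silverman conjectured that if $\alpha$ has infinite orbit under $f$, then $f^n(\alpha)-\alpha$ has a primitive prime divisor for all large $n$. We prove this unconditionally for a positive proportion of all integral polynomials $f$ and points $\alpha$, in every degree and over every number field. For these pairs the divisor exists for every $n\geq 3$ and occurs to an odd power. We also prove the conjecture under hypotheses on the real orbit, with no congruence conditions. As an application, the arboreal Galois group of $z^2+c$ has finite index for every rational $c$ in an open dense subset of $(-2,-1.5436\ldots)$, provided the iterates are irreducible.
\end{abstract}

\ssection{Introduction}

A prime is a {\it primitive prime divisor} of a term of a sequence if it divides that term and no earlier one. The indices of the terms with no such divisor form the {\it Zsigmondy set} of the sequence. Bang \cite{Bang} and Zsigmondy \cite{Zs} showed that this set is finite for $a^n-1$ with $a\geq 2$, so that every large $n$ is the order of $a$ modulo some prime. Now let $f$ be a rational function of degree at least 2 over a number field $K$, and let $\alpha\in K$ be {\it wandering}, that is, of infinite orbit. Write $\cZ(f,\alpha)$ for the Zsigmondy set of the numerators of
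$$f^n(\alpha)-\alpha,\qquad n\geq 1.$$
Ingram and Silverman \cite[\S 2]{IS} conjectured that $\cZ(f,\alpha)$ is always finite. In other words, every large $n$ should be the exact period of $\alpha$ modulo some prime.

The conjecture follows from the $abc$ conjecture, by work of Gratton, Nguyen and Tucker \cite{GNT}. The analogous problem for $f^n(\alpha)-\beta$ with $\beta$ preperiodic was solved in \cite{Rice, IS, FG}, but a wandering target is harder, because an old prime can come back to a higher power. For $f(z)=z^2+1$ and $\alpha=\frac12$, the numerators begin $3,\ 3\cdot 11,\ 3^3\cdot 67$. This difficulty disappears when $\alpha$ is a critical point, since the sequence is then a rigid divisibility sequence. Rice \cite{Rice}, Doerksen and Haensch \cite{DH}, and Krieger \cite{Krieger} used this to treat the critical orbit of $z^d+c$; see also \cite{Ren}. Apart from maps coming from algebraic groups, all unconditional cases of the conjecture known to us rest on rigid divisibility.

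Here we give a method which needs no control on the multiplicities of old primes. For a polynomial $f$, let $\cZ^*(f,\alpha)$ be the set of $n\geq1$ for which $f^n(\alpha)-\alpha$ has no primitive prime divisor $p$ such that $p\nmid 2$, both $f$ and $\alpha$ are integral at $p$, and $\ord_p(f^n(\alpha)-\alpha)$ is odd. Clearly $\cZ(f,\alpha)\subseteq\cZ^*(f,\alpha)$. We count pairs $(f,\alpha)$ by the largest absolute value of a conjugate of $\alpha$ or of a coefficient of $f$.

\begin{theorem}\label{Main}
Let $K$ be a number field and $d\geq 2$. For a positive proportion of the pairs $(f,\alpha)\in\cO_K[z]\times\cO_K$ with $\deg f=d$, the point $\alpha$ is wandering and
$$\cZ^*(f,\alpha)\subseteq\{1,2\}.$$
For $K=\Q$, this holds whenever the orbit of $\alpha$ is strictly monotone and either
\begin{itemize}
\item[\rm(a)] $f\in\Z[z]$, $\alpha\in\Z$, and $f(\alpha)-\alpha\equiv 2$, $f'(\alpha)\equiv 0$, $f''(\alpha)\equiv 2\pmod 4$; or
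\item[\rm(b)] $f(z)=z^2+c$ with $c\in\Z$, and $\alpha\in\Q$ has $\ord_2(\alpha)=-1$.
\end{itemize}
\end{theorem}

For example, every $n\geq 3$ is the exact period of $\frac12$ under $z^2+1$ modulo some prime.

The idea is as follows. Modulo $f^n(\alpha)-\alpha$ the orbit closes up into a cycle, and the Jacobi symbols of suitable differences along this cycle define a function on $\Z/n\Z$. Each old prime contributes a function of shorter period, whatever its multiplicity. On the other hand, quadratic reciprocity computes the whole function from the dynamics at a fixed finite set of places. If the result is not a sum of functions of shorter period, there must be a new prime.

In Theorem \ref{Main} the decisive place lies above 2. The real place can play the same role. By a {\it cycle of $q$ intervals} for a real polynomial $f$ we mean $q\geq 3$ nondegenerate compact intervals $I_m$, $m\in\Z/q\Z$, with disjoint interiors and with $f(I_m)\subseteq I_{m+1}$. Any real attracting cycle of length $q\geq3$ gives an example.

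\begin{theorem}\label{Real}
Let $f\in\Q[z]$ have degree at least $2$, and let $\alpha\in\Q$ be wandering. Assume that the orbit is $p$-adically unbounded at each prime $p$ where $f$ or $\alpha$ is not integral. Suppose that $f$ has a cycle of $q$ intervals with $q$ odd, that $\alpha\in I_0$, and that $I_0$ lies between $I_1$ and $I_2$. Then $\cZ^*(f,\alpha)$ is finite.
\end{theorem}

For $z^d+c$ we can allow any $q$, and the bound is uniform.

\begin{theorem}\label{Uniform}
Let $f(z)=z^d+c$ with $d$ even and $c\in\Q$, where $c<-1$ and $f^4(0)<f^3(0)<f^2(0)$. Suppose that $f$ has a cycle of $q$ intervals with $0\in I_0$. Let $\alpha\in I_0\cap\Q$ satisfy $|\alpha|_p^d\neq|c|_p$ for every prime $p$ dividing the denominator of $c$. Then for each $\epsilon>0$, every $n\in\cZ^*(f,\alpha)$ satisfies
$$n\leq C_\epsilon\, q^{2+\epsilon},$$
where $C_\epsilon$ is effectively computable and depends only on $\epsilon$.
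\end{theorem}

The choice $\alpha=0$ is allowed. For these parameters, Krieger's bound \cite{Krieger} on the largest element of $\cZ(f,0)$ depends on the arithmetic of $c$, unless $d=2$ and $c$ stays away from the centers of hyperbolic components. Theorem \ref{Uniform} gives a single bound on an entire renormalization window.

When $d=2$, the inequalities in Theorem \ref{Uniform} say that $-2<c<c_*$, where $c_*=-1.543689\ldots$ is the real root of $c^3+2c^2+2c+2$. Call such a $c$ {\it renormalizable} if $z^2+c$ has a cycle of intervals with $0\in I_0$. The period three window, which contains $[-1.79,-1.75]$, consists of such parameters. So does the set of $c\in(-2,c_*)$ with an attracting cycle, since the real immediate basin contains $0$ \cite{Singer}. This set is open and dense in $(-2,c_*)$ by \cite{GS, Lyubich}.

Primitive divisors of odd multiplicity are what is needed in Galois theory. The Galois group $G$ of the iterates of $z^2+c$ over $\Q$ acts on the binary tree $T$ of preimages of $0$, and a conjecture of Jones \cite[Conjecture 3.11]{Jones} predicts that $[\Aut(T):G]$ is finite when $0$ is wandering. Stoll \cite{Stoll26}, extending \cite{Stoll92}, has recently given a criterion for $G=\Aut(T)$ which applies to half of the rational numbers outside $(-2,c_*)$. The interval $(-2,c_*)$ is excluded there because the signs in the critical orbit can no longer be controlled. Our last theorem concerns exactly this interval.

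\begin{theorem}\label{Galois}
Let $f(z)=z^2+c$, where $c=\frac ab\in(-2,c_*)$ is in lowest terms with $b>0$. Suppose that either
\begin{itemize}
\item[\rm(a)] $c$ is renormalizable, or
\item[\rm(b)] $(a,b)\equiv(3,0),\ (0,3),\ (2,1)$ or $(1,3)\pmod 4$.
\end{itemize}
Then $\cZ^*(f,0)$ is finite. If all iterates of $f$ are irreducible over $\Q$, which is the case when $|a|$ is not a square, then $[\Aut(T):G]<\infty$.
\end{theorem}

Condition (b) covers one third of the rational numbers in the interval, with no assumption on their real dynamics.

Jacobi symbols were used to find divisors of odd multiplicity in Lucas and Lehmer sequences by Rotkiewicz \cite{Rot} and Granville \cite{Granville}, and the Euclidean descent in Lemma \ref{Symbol} follows that tradition. The differences that we use as numerators are reductions of the dynamical units of Morton and Silverman \cite{MS}. From Stoll \cite{Stoll92, Stoll26} we take the Galois-theoretic criterion of Section \ref{Crit}, and the idea of testing a relation at its smallest index modulo a sum of two points of the critical orbit.

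Section \ref{Prelim} sets up the function on $\Z/n\Z$ and evaluates it by reciprocity. Theorem \ref{Main} is proved in Section \ref{Dyadic}, Theorems \ref{Real} and \ref{Uniform} in Section \ref{Intervals}, and Theorem \ref{Galois} in Section \ref{Crit}.

\medskip

{\bf Related Questions.}
We do not prove the Ingram--Silverman conjecture in full, and our identities cannot do so. For instance, if $f\in\Z[z]$, $\alpha\in\Z$, the orbit is monotone, and $8(f(\alpha)-\alpha)$ divides $f^2(\alpha)-f(\alpha)$, then all of the local symbols below vanish. The method also needs the target to be the starting point. It would be interesting to reach the stronger conjecture on prescribed preperiod and period \cite{IS, FG}, which is known over function fields of characteristic zero \cite{GhNT}. For $z^2+c$ with $c\in(-2,c_*)$, the parameters not covered by (a) or (b) of Theorem \ref{Galois} are the non-renormalizable ones in the other eight classes modulo 4.

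\ssection{Preliminary Results}\label{Prelim}

Let $f\in K[z]$ have degree $d\geq2$, let $\alpha\in K$ be wandering, and write $x_r=f^r(\alpha)$. Let $S$ consist of the archimedean places, the places above 2, and the primes at which $f$ or $\alpha$ is not integral. Let $R$ be the ring of $S$-integers. We normalize the orbit by setting
$$u_r=\frac{x_r-\alpha}{x_1-\alpha},\qquad
g(y)=1+\sum_{s=1}^d\frac{f^{(s)}(\alpha)}{s!}(x_1-\alpha)^{s-1}y^s\in R[y].$$
Then $u_0=0$, $u_1=1$ and $u_{r+1}=g(u_r)$. The following is immediate.

\begin{observation}\label{Obs}
The $u_r$ are distinct elements of $R$, and $u_r-u_s$ divides $u_{r+1}-u_{s+1}$. A prime $p\notin S$ either divides no $u_s$ with $s\geq1$, or has a {\rm period} $r\geq2$, meaning that $u_s\equiv u_t\pmod p$ if and only if $r\mid s-t$.
\end{observation}

All quadratic symbols will be written additively, with values in $\F_2$. Let $\chi_p$ be the quadratic character modulo a prime $p\nmid 2$. For real $x\neq0$, let $\sigma(x)=1$ if $x<0$ and $\sigma(x)=0$ otherwise. We use these standard facts about the Hilbert symbol $(x,y)_v$ \cite[\S\S 63, 71]{OM}.
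\begin{itemize}
\item It is symmetric and bilinear on square classes, and $(x,1-x)_v=0$.
\item It is $\sigma(x)\sigma(y)$ at a real place and $0$ at a complex place. At a prime $p\nmid2$ it is $\ord_p(x)\chi_p(y)$ if $y$ is a unit.
\item At $v\mid 2$, with maximal ideal $\fm$, every element of $1+4\fm$ is a square. There is a unit $\gamma\equiv1\pmod4$ with $(x,\gamma)_v=\ord_v(x)$ for all $x$.
\item In $\Q_2$ we may take $\gamma=5$, and units $x,y$ have $(x,y)_2=1$ exactly when $x\equiv y\equiv3\pmod4$.
\item (Reciprocity.) $\sum_v(x,y)_v=0$ for all $x,y\in K^*$.
\end{itemize}
For $x,y\in K^*$ we put $\langle x,y\rangle=\sum_{v\in S}(x,y)_v$. For coprime nonzero $x,y\in R$ we define the Jacobi symbol
$$\Jac{x}{y}=\sum_{p\notin S,\ p\mid y}\ord_p(y)\,\chi_p(x),\qquad\text{so that}\qquad \Jac xy+\Jac yx=\langle x,y\rangle.$$

Now fix $n\geq3$ and an integer $l\geq1$ coprime to $n$. A prime of $R$ dividing $u_n$ has a period dividing $n$, so it does not divide $u_{i+l}-u_i$. We may therefore define
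$$\psi_l:\Z/n\Z\to\F_2,\qquad \psi_l(i)=\Jac{u_{i+l}-u_i}{u_n}.$$
Call a function on $\Z/n\Z$ {\it short} if its support lies in a set of $\varphi(n)$ consecutive residues, where $\varphi$ is Euler's function. The next lemma takes the place of rigid divisibility.

\begin{lemma}\label{Old}
Suppose that $n\in\cZ^*(f,\alpha)$. Then any sum of translates of $\psi_l$ which is short vanishes identically.
\end{lemma}

\begin{proof}
We first show that $\psi_l$ is a sum of functions whose periods are proper divisors of $n$. Consider the term $\chi_p(u_{i+l}-u_i)$ of a prime $p\notin S$ with $\ord_p(u_n)$ odd. If $p$ has period $r<n$, then $r\mid n$ and the term is $r$-periodic in $i$. If $p$ has period $n$, then $p$ divides $x_1-\alpha$, since otherwise $p$ would show that $n\notin\cZ^*(f,\alpha)$. In that case $g(y)\equiv1+\lambda y\pmod p$ with $\lambda=f'(\alpha)$, so $u_{i+l}-u_i\equiv\lambda^iu_l$. The term is then $2$-periodic as well as $n$-periodic, and $\gcd(2,n)<n$.

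Identify a function $\psi$ on $\Z/n\Z$ with $\sum\psi(i)t^i\in\F_2[t]/(t^n-1)$. A function whose period is a proper divisor $r$ of $n$ is a multiple of $(t^n-1)/(t^r-1)$, and hence of the cyclotomic polynomial $\Phi_n(t)$. So $\psi_l$ and all sums of its translates lie in the ideal $(\Phi_n)$. A short function has a translate represented by a polynomial of degree less than $\varphi(n)=\deg\Phi_n$, and such a polynomial lies in this ideal only if it is zero.
\end{proof}

We next express $\psi_l$ in terms of the places in $S$, beginning with $l=1$.

\begin{lemma}\label{Rec1}
For $1\leq i\leq n$ we have $\psi_1(i)=\langle u_{i+1}-u_i,\ u_nu_i\rangle$.
\end{lemma}

\begin{proof}
Put $P=u_{i+1}-u_i$. By reciprocity the right side is $\sum_{p\notin S}(P,u_nu_i)_p$. Suppose that $p$ has no period. Then $u_nu_i$ is a unit at $p$, and if $p\mid P$ it is a square, because $u_n\equiv u_i$. So the symbol vanishes. If $p$ has a period, then $P$ is a unit, and the symbol equals $(\ord_p u_n+\ord_p u_i)\chi_p(P)$. When $p\mid u_i$ we have $P\equiv u_1-u_0=1$, so the term involving $\ord_pu_i$ may be dropped.
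\end{proof}

For general $l$, and $l<i\leq n$, define integers $k$ and $j$ by
\begin{equation}\label{kj}
i\leq k<i+l,\qquad k\equiv n \pmod l,\qquad j=i+l-k.
\end{equation}
Thus $1\leq j\leq l$ and $j\equiv i-n\pmod l$. Put
$$P=u_{i+l}-u_i,\qquad P'=u_j-u_i,\qquad \xi_v(i)=(P,\,u_nu_k)_v+(P',\,u_ku_l)_v.$$

\begin{lemma}\label{Rec}
There is a function $\theta$ of $i\bmod l$ such that for $l<i\leq n$,
\begin{equation}\label{key}
\psi_l(i)=\theta(i)+\sum_{v\in S}\xi_v(i).
\end{equation}
\end{lemma}

\begin{proof}
We compute $\xi_p(i)$ for $p\notin S$, working modulo $p$. If $p\mid P$, the orbit is $l$-periodic from the index $i$ onwards, so $u_n\equiv u_k$. If $p\mid P'$, it is $(k-l)$-periodic from the index $j\leq l$ onwards, so $u_k\equiv u_l$. It follows that $\xi_p(i)=0$ when $p$ has no period.

Suppose that $p$ has period $r$. Since $\gcd(k,l)=1$, the number $r$ divides at most one of $l$, $k$ and $k-l=i-j$. If $r\mid l$, then $u_n\equiv u_k$, and $u_k$ and $P'$ are units. Hence
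$$\xi_p(i)=\ord_p(u_l)\,\chi_p(u_j-u_i),$$
which depends only on $i\bmod l$. Let $\theta(i)$ be the sum of these terms. None of these primes divides $u_n$.

If $r\nmid l$, then $P$ and $u_l$ are units, and
$$\xi_p(i)=\ord_p(u_n)\,\chi_p(P)+(P,u_k)_p+(P',u_ku_l)_p.$$
When $r\mid k$ we have $P\equiv P'$, and the last two symbols cancel. When $r\mid k-l$ we have $u_k\equiv u_l$, and both vanish. In the remaining case all their entries are units. So the primes with $r\nmid l$ contribute $\psi_l(i)$ in total, and reciprocity gives (\ref{key}).
\end{proof}

\ssection{The 2-adic Obstruction}\label{Dyadic}

If the square class of $u_r$ stabilizes at every place of $S$, then a single symbol can force primitive divisors at all levels.

\begin{proposition}\label{Criterion}
Suppose that $u_r/u_3$ is a square in $K_v$ for all $r\geq3$ and all $v\in S$, and that $\langle u_2-1,u_3\rangle=1$. Then $\cZ^*(f,\alpha)\subseteq\{1,2\}$.
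\end{proposition}

\begin{proof}
Let $n\geq3$. Lemma \ref{Rec1} gives $\psi_1(1)=1$, and $\psi_1(i)=0$ for $3\leq i\leq n$. As $\varphi(n)\geq2$, the function $\psi_1$ is short and nonzero. By Lemma \ref{Old}, $n\notin\cZ^*(f,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In each case we verify the hypotheses of Proposition \ref{Criterion}. At a real place where the orbit is strictly monotone we have $u_r>0$ for $r\geq1$. So the first hypothesis holds there, and the place contributes nothing to the second.

In case (a), we have $S=\{\infty,2\}$ and $g(y)\equiv1+2y^2\pmod4$. Thus $u_2\equiv3\pmod4$ and
$$\frac{u_3-u_2}{u_2-u_1}\equiv2(u_1+u_2)\equiv0\pmod4.$$
By Observation \ref{Obs}, $u_r\equiv u_2\pmod 8$ for all $r\geq2$, so these units share a square class in $\Q_2$. Moreover
$$(u_2-1,u_3)_2=(u_2-1,u_2)_2=(-1,u_2)_2=1.$$

In case (b), the finite primes $p\in S$ are those dividing the denominator of $\alpha$. For $r\geq2$, the number
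$$x_r-\alpha=x_{r-1}^2\left(1+\frac{c-\alpha}{x_{r-1}^2}\right)$$
is a square in $\Q_p$, since the fraction has order at least 3. So $u_r$ has the square class of $x_1-\alpha$. We also have
$$x_1-\alpha=\alpha^2\left(1-\frac1\alpha+\frac c{\alpha^2}\right),\qquad
u_2-1=x_1+\alpha=\alpha^2\left(1+\frac1\alpha+\frac c{\alpha^2}\right).$$
Both factors in parentheses are squares in $\Q_p$ for odd $p\in S$, and both are $3$ modulo $4$ in $\Z_2$. Hence $\langle u_2-1,u_3\rangle=1$.

Now let $K$ be arbitrary. Fix a place $v_0\mid2$, with maximal ideal $\fm$ and uniformizer $\pi$. We ask that $x_1-\alpha$ be a unit at every place above $2$, and that
\begin{itemize}
\item[(i)] at $v_0$, the element $u_2-1$ is a uniformizer, $u_3\equiv u_2\pmod4$, and $(u_2-1,u_3)_{v_0}=1$;
\item[(ii)] at every other $v\mid2$, we have $u_2\equiv1\pmod8$.
\end{itemize}
These are open conditions on the tuple in $\cO_v^{d+2}$ formed by $\alpha$ and the coefficients of $f$. Each can be satisfied with $\alpha=0$. For (ii), take $f=1$. For (i), choose $w\in\{1+\pi,\ (1+\pi)\gamma\}$ with $(\pi,w)_{v_0}=1$, and take
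$$f(z)=1+\pi z+\frac{w-1-\pi-\pi^2}{\pi(1+\pi)}\,z(z-1),$$
for which $u_2=1+\pi$ and $u_3=w$. By the Chinese remainder theorem, all the conditions hold on some residue class of $\cO_K^{d+2}$ modulo a power of 2.

Under (ii), every $u_r$ with $r\geq1$ is $1$ modulo $8$, and so is a square in $K_v$. Under (i), every such $u_r$ is $1$ modulo $\fm$, so the quotients $(u_{r+2}-u_{r+1})/(u_{r+1}-u_r)$ with $r\geq1$ are all congruent to $g'(1)$. The first of them lies in $\fm$, hence all do. It follows that $u_r\equiv u_3\pmod{4\fm}$ for $r\geq3$, so $u_r/u_3$ is a square in $K_{v_0}$. Thus the first hypothesis holds above 2, and these places contribute $1$ to $\langle u_2-1,u_3\rangle$.

Finally, among the tuples of size at most $B$, keep those in our residue class whose entries have absolute value at least $B/2$ at each archimedean place and are positive at each real place. Their proportion tends to a positive limit as $B\to\infty$. For large $B$ they satisfy $|f(z)|>|z|$ whenever $|z|\geq B/2$, at every archimedean place. So $\alpha$ is wandering, and its orbit is increasing at every real place.
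\end{proof}

\ssection{Orbits in a Cycle of Intervals}\label{Intervals}

In this section $K=\Q$. We will show that the real term of (\ref{key}) has a dependence on $i$ which the other terms cannot cancel.

Let $M$ be a positive even integer and $i_0\geq1$. We say that the orbit is {\it $(M,i_0)$-regular} if the following holds for each finite $p\in S$, each odd $l\geq i_0$ and each $n>l$ coprime to $l$. In the notation (\ref{kj}), the value $\xi_p(i)$ depends only on $j$ and on $i\bmod M$; and when $j\geq i_0$, it depends only on $j\bmod M$ and $i\bmod M$.

\begin{proposition}\label{Window}
Suppose that $f$ has a cycle of $q$ intervals such that $\alpha\in I_0$, the interval $I_0$ lies between $I_1$ and $I_2$, and some $I_m$ lies between $I_{m-1}$ and $I_{m+1}$. Suppose also that the orbit is $(M,i_0)$-regular with $\gcd(M,q)\leq2$. Then every $n\in\cZ^*(f,\alpha)$ satisfies $n\leq C(Mq)^{2+\epsilon}$, where $C$ is effectively computable in terms of $\epsilon$ and $i_0$.
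\end{proposition}

\ssubsection{The finite places}

We first deduce the two theorems from the proposition by checking regularity.

\begin{proof}[Proof of Theorem \ref{Real}]
Since $q$ is odd, the steps from $I_m$ to $I_{m+1}$ cannot alternate in direction all the way around the cycle. So some $I_m$ lies between $I_{m-1}$ and $I_{m+1}$. It remains to prove regularity with $M$ a power of 2, and we may treat the finite primes $p\in S$ one at a time.

Suppose that the orbit is unbounded in $\Q_p$, and let $A$ be the leading coefficient of $g$. For large $r$, the quotient $u_{r+1}/(Au_r^d)$ and all the quotients $(u_r-u_s)/u_r$ with $s<r$ are close to 1, and so are squares. Hence the square class of $u_r$ eventually depends only on the parity of $r$, and for large $l$ the numbers $P$ and $P'$ have the classes of $u_{i+l}$ and $-u_i$. So $\xi_p(i)$ depends only on the parities of $i$ and $j$.

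Otherwise $p=2$ and $g\in\Z_2[y]$. The eventual period of $(u_r)$ modulo $2^e$ is a power of 2, since it stays the same or doubles when $e$ increases by one. If it is 1 for every $e$, then $u_r$ converges to a fixed point of $g$, which is nonzero because $g(0)=1$. In that case $u_nu_k$ and $u_ku_l$ are squares for large $l$, and $\xi_2(i)=0$.

Suppose instead that the eventual period modulo some $2^e$ is even. As $l$ is odd, $P$ and $u_l$ then have order less than $e$. By Observation \ref{Obs}, whose divisibility statement also holds in $\Z_2$,
$$u_k\mid P-P'\qquad\text{and}\qquad P'\mid u_k-u_l.$$
If $\ord_2(u_k)\geq e+2$, then $P'/P$ is a square. If $\ord_2(P')\geq e+2$, then $u_k/u_l$ is a square. In both cases $\xi_2(i)=(P,u_nu_l)_2$. If neither inequality holds, the square classes of $P$, $P'$ and $u_k$ are determined by their residues modulo $2^{e+4}$. So for fixed $n$ and $l$, the value $\xi_2(i)$ is always determined by $u_i,u_{i+l},u_j,u_k$ modulo $2^{e+4}$. We take $M$ to be the eventual period modulo $2^{e+4}$, and $i_0$ beyond the preperiod.
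\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
We have $f^m(0)\in I_m$ and $f(0)<0<f^2(0)$. Hence $I_0$ lies between $I_1$ and $I_2$, and by hypothesis $I_3$ lies between $I_2$ and $I_4$. The inequality $f^3(0)<f^2(0)$ forces $c>-2$, so $c\notin\Z$. We show that $\alpha$ is wandering and that its orbit is $(2,3)$-regular.

Suppose that $\alpha$ or $c$ is not integral at $p$. Then $|\alpha|_p^d\neq|c|_p$, so $\rho=|x_1|_p=\max\{|\alpha|_p^d,|c|_p\}\geq p$ and $|x_r|_p=\rho^{d^{r-1}}$. In particular $\alpha$ is wandering. For $r\geq3$,
$$x_r-\alpha=x_{r-1}^d\left(1+\frac{c-\alpha}{x_{r-1}^d}\right)$$
is a square, since the fraction has absolute value at most $\rho^{-3}$. Hence $\xi_p(i)=0$.

Now suppose that $p=2$ and $\alpha,c\in\Z_2$. Since $d$ is even, $z\equiv w\pmod2$ implies $\ord_2(f(z)-f(w))\geq\ord_2(z-w)+1$. If $c$ is even, all the $x_r$ are congruent modulo 2, so $\ord_2(u_{r+1}-u_r)\geq r$. The $u_r$ with $r\geq3$ are then units which agree modulo 8, and $\xi_2(i)=0$.

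If $c$ is odd, the parity of $x_r$ alternates, so $u_r\equiv r\pmod 2$. With $e=\ord_2(u_2)$ we get $\ord_2(u_{r+2}-u_r)\geq e+r$. Thus $\ord_2(u_r)=e$ for even $r\geq2$. Moreover, for $r\geq3$ both the square class of $u_r$ and its residue modulo 8 depend only on the parity of $r$. Since $P$ is a unit, $(P,u_nu_k)_2$ depends only on the parities of $i$ and $j$. The symbol $(P',u_ku_l)_2$ vanishes if $k$ is odd. If $k$ is even, then $i-j$ is odd and $P'$ is a unit. Its residue modulo 8 depends only on $j$ and the parity of $i$, and for $j\geq3$ only on the two parities.
\end{proof}

\ssubsection{The real place}

\begin{proof}[Proof of Proposition \ref{Window}]
By inclusion and exclusion, any $h$ consecutive terms of the progression $1\bmod Mq$ include at least $h\varphi(n)/n-2^{\omega(n)}$ integers coprime to $n$, where $\omega(n)$ counts the primes dividing $n$. Both $2^{\omega(n)}$ and $n/\varphi(n)$ are $O(n^\delta)$ for every $\delta>0$, with effective constants. So if $n>C(Mq)^{2+\epsilon}$ for a suitable $C$, we can choose $l$ with
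$$l\equiv1\pmod{Mq},\qquad\gcd(l,n)=1,\qquad i_0+Mq\leq l\leq\frac{\varphi(n)}{Mq+1}.$$
Suppose that such an $n$ lies in $\cZ^*(f,\alpha)$.

We begin with the real term of (\ref{key}), which can be written as
$$\xi_\infty(i)=\sigma(P)\,\sigma(u_nu_l)+V,\qquad V=\sigma(PP')\,\sigma(u_ku_l).$$
Since $x_i\in I_i$ and $x_{i+l}\in I_{i+1}$, the first summand depends only on $i\bmod q$. We have $V=1$ exactly when
\begin{center}
$x_i$ lies between $x_j$ and $x_{i+l}$, \quad and \quad $x_0$ lies between $x_k$ and $x_l$.
\end{center}
Note that $k\equiv i+1-j\pmod q$. If $j\equiv i+1\pmod q$, then $x_j$ and $x_{i+l}$ both lie in $I_{i+1}$, so $V=0$. If $j\equiv i\pmod q$, then $x_k$ and $x_l$ both lie in $I_1$, so again $V=0$. In all other cases each of the two triples of points lies in three different intervals, and $V$ is determined by the order of the intervals. Thus $V=V(i,j)$ depends only on $i$ and $j$ modulo $q$, however the orbit behaves inside the intervals.

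Put $Q=Mql$. By the last paragraph and regularity, the right side of (\ref{key}) is unchanged when $i$ is replaced by $i+Q$. So $\psi_l(i+Q)+\psi_l(i)$ vanishes for $l<i\leq n-Q$. The remaining residues are consecutive modulo $n$, and there are $Q+l\leq\varphi(n)$ of them. By Lemma \ref{Old}, $\psi_l$ is $Q$-periodic on $\Z/n\Z$. Since $l$ is coprime to $n$, it is therefore $Mq$-periodic.

As $\gcd(M,q)\leq2$, there are integers $j,j'\in[i_0,i_0+Mq)$ with
$$j\equiv m-1\pmod q,\qquad j'\equiv m+1\pmod q,\qquad j\equiv j'\pmod M.$$
Given any integer $e$, choose $i,i'\in(l,l+Q]$, both congruent to $e$ modulo $Mq$, with $i\equiv n+j$ and $i'\equiv n+j'\pmod l$. Then (\ref{kj}) attaches $j$ to $i$ and $j'$ to $i'$. We have $\psi_l(i)=\psi_l(i')$, and $\xi_p(i)=\xi_p(i')$ for each finite $p\in S$. Adding the two instances of (\ref{key}) gives
$$V(e,m-1)+V(e,m+1)=\theta(n+j)+\theta(n+j').$$
The right side does not depend on $e$. If $I_e$ is the leftmost interval, then $V(e,\cdot)$ vanishes identically, and the left side is 0. If $e=m$, then $V(m,m+1)=0$, whereas $V(m,m-1)=1$ because $I_m$ lies between $I_{m-1}$ and $I_{m+1}$ and $I_0$ lies between $I_2$ and $I_1$. This is a contradiction.
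\end{proof}

\ssection{The Critical Orbit of $z^2+c$}\label{Crit}

Now let $f(z)=z^2+c$ with $c=\frac ab\in(-2,c_*)$, and let $\alpha=0$. Then $R=\Z[\frac1{2b}]$, $u_r=f^r(0)/c$ and $g(y)=1+cy^2$. All the $u_r$ lie in $[1+c,1]\subset(-1,1]$. When the real orbit has no periodic structure we cannot apply Lemma \ref{Old}. Instead we combine two exceptional indices into one multiplicative relation, and exclude it as follows.

\begin{proposition}\label{NoRelation}
Assume condition {\rm(b)} of Theorem \ref{Galois}. There is an integer $L=L(c)$ such that no nonempty finite set $\Delta$ of positive integers has all of the following properties:
\begin{itemize}
\item[\rm(i)] $\prod_{r\in\Delta}u_r$ is a square in $\Q$;
\item[\rm(ii)] for each $l\leq L$, every class modulo $l$ contains an even number of elements of $\Delta$;
\item[\rm(iii)] $k=\min\Delta$ satisfies $k\geq2$ and $k+1\notin\Delta$.
\end{itemize}
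\end{proposition}

\begin{proof}[Proof of Theorem \ref{Galois}]
In case (a), $\cZ^*(f,0)$ is finite by Theorem \ref{Uniform}. Consider case (b). Since $g$ is even, $u_{mr}\equiv u_r\pmod{u_r^2}$ for $m,r\geq1$. So a prime $p\notin S$ of period $r$ divides all the $u_{mr}$ to the same power. Let $\Delta_n$ be the set of divisors $r$ of $n$ with $n/r$ squarefree. If $n\in\cZ^*(f,0)$, then M\"obius inversion shows that $\prod_{r\in\Delta_n}u_r$ has even order at every $p\notin S$. (The primes dividing $a$ divide no $u_r$ with $r\geq 1$.) This product therefore lies in one of finitely many square classes.

Suppose that $\cZ^*(f,0)$ is infinite. By the pigeonhole principle, it contains $n\neq n'$ which agree in all of the following respects: the square class just described, the parity of the number of elements of $\Delta_n$ in each class modulo each $l\leq L$, the parities of $n$ and of $\min\Delta_n$, and whether $n$ is squarefree. The symmetric difference $\Delta$ of $\Delta_n$ and $\Delta_{n'}$ is nonempty and satisfies (i) and (ii).

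We check (iii). If $n$ and $n'$ are squarefree, then $k$ is the least prime dividing exactly one of them, and it is odd. All prime factors of $k+1$ are smaller than $k$, so $k+1\notin\Delta$. Otherwise $h=\min\Delta_n$ and $h'=\min\Delta_{n'}$ are at least 2, and they divide all elements of their respective sets. If $h=h'$, then (iii) is clear. If $h<h'$, say, then $k=h$, and every other element of $\Delta$ is at least $\min\{2h,h'\}\geq h+2$. This contradicts Proposition \ref{NoRelation}, so $\cZ^*(f,0)$ is finite.

The passage to Galois groups is the argument of \cite{Stoll92}, which we recall. Assume that the iterates are irreducible, and let $K_n$ be the splitting field of $f^n$. Let $n\geq2$ lie outside $\cZ^*(f,0)$, and let $p\nmid2b$ be a primitive divisor of $f^n(0)$ of odd multiplicity. The critical values of $f^{n-1}$ are $f(0),\dots,f^{n-1}(0)$, so $f^{n-1}$ is separable modulo $p$. Hence $p$ is unramified in $K_{n-1}$, and $f^n(0)$ is not a square in that field.

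The field $K_n$ is obtained from $K_{n-1}$ by adjoining $\sqrt{\beta-c}$ for the $2^{n-1}$ roots $\beta$ of $f^{n-1}$. The relations among the $\beta-c$ modulo squares form an $\F_2$-vector space on which the 2-group $\mathrm{Gal}(K_{n-1}/\Q)$ acts. If this space were nonzero, it would have a nonzero fixed vector. By transitivity on the roots, $\prod_\beta(\beta-c)=f^n(0)$ would then be a square. So $[K_n:K_{n-1}]=2^{2^{n-1}}$, the largest possible value. As this holds for all large $n$, the index of $G$ is finite.

Finally, suppose that $e=\ord_p(a)$ is odd for some prime $p$. The coefficients of $f^n$ other than the leading one have order at least $e$ at $p$, and the constant term has order exactly $e$. So every root has valuation $e/2^n$, and $f^n$ is irreducible.
\end{proof}

It remains to prove Proposition \ref{NoRelation}. We assume condition (b) from now on, and write
$$w_j=1+u_{j+1}>0,\qquad U_{k,j}=u_{k+1}+u_{k+j+1}.$$
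For $j\geq 1$ the number $U_{k,j}$ is nonzero, because $0$ is wandering.

\begin{lemma}\label{Local}
Let $k\geq2$ and $j\geq1$. For every prime $p\mid2b$,
$$(w_j,\,u_ku_{k+j})_p=(U_{k,j},\,u_ku_{k+j})_p=0.$$
Moreover $\Jac{-1}{U_{k,1}}=\sigma(U_{k,1})+1$.
\end{lemma}

\begin{proof}
If $p\mid b$ is odd, then $u_r=cu_{r-1}^2+1$ has the square class of $c$ in $\Q_p$ for all $r\geq2$, so both symbols vanish. We now treat $p=2$ together with the last assertion. Let $U^*$ be the odd part, with sign, of the integer $b^{2^{k+1}-1}U_{k,1}$, which is coprime to $b$. The last assertion amounts to $U^*\equiv3\pmod4$.

Suppose that $(a,b)\equiv(3,0)$. Again $u_r$ has the square class of $c$ for $r\geq2$, except that $u_2$ has the class of $5c$ when $\ord_2(b)=2$. In that case the $u_r$ with $r\geq 1$ have distinct even orders, so $w_j$ and $U_{k,j}$ have even order and pair trivially with 5. Also $U^*\equiv a\equiv3\pmod4$.

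Suppose that $(a,b)\equiv(0,3)$ or $(2,1)$. Then $u_r\equiv1+c\pmod8$ for $r\geq2$, so $u_ku_{k+j}$ is a square in $\Q_2$. Also $U^*\equiv b(1+c)=a+b\equiv3\pmod4$.

Suppose that $(a,b)\equiv(1,3)$, so that $4\mid u_2$ in $\Z_2$. By induction, $u_r\equiv1\pmod{u_2^2}$ for odd $r$, and $u_r\equiv u_2\pmod{2u_2^2}$ for even $r\geq2$. If $j$ is even, then $u_ku_{k+j}$ is a square. If $j$ is odd, it has the class of $u_2$, while $w_j\equiv U_{k,j}\equiv1+u_2\pmod8$. Both symbols then equal $(1+u_2,u_2)_2=(1+u_2,-1)_2=0$. Also $U^*\equiv b(1+u_2)\equiv3\pmod4$.
\end{proof}

\begin{lemma}\label{Symbol}
For $k\geq2$ and $l\geq1$, the elements $u_ku_{k+l}$ and $U_{k,l}$ are coprime in $R$, and
$$\Jac{u_ku_{k+l}}{U_{k,l}}=\sigma(U_{k,l})\,\sigma(u_ku_{k+l}).$$
\end{lemma}

\begin{proof}
Let $r,j\geq1$. Modulo $w_j$ we have $u_{j+1}\equiv-u_1$, and hence $u_{s+j}\equiv u_s$ for all $s\geq2$. A prime of $R$ dividing both $w_j$ and $u_r$ would thus have a period dividing $j$, which gives $w_j\equiv2$. So there is no such prime, and we may put $J(r,j)=\Jac{w_j}{u_r}$.

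Clearly $J(r,j+r)=J(r,j)$. We claim that also $J(r+j,j)=J(r,j)$. For $r=1$ both sides vanish, since $u_1=1$ and $w_j\equiv1\pmod{u_{j+1}}$. For $r\geq2$ we have $u_{r+j}\equiv u_r\pmod{w_j}$, so reciprocity gives
$$J(r+j,j)+J(r,j)=\langle w_j,\,u_ru_{r+j}\rangle.$$
This vanishes by Lemma \ref{Local} and the positivity of $w_j$. By the Euclidean algorithm, $J(r,j)$ therefore depends only on $\gcd(r,j)$.

Now $U_{k,l}\equiv w_l\pmod{u_k}$ and $U_{k,l}\equiv w_k\pmod{u_{k+l}}$. This proves coprimality, and shows that
$$\Jac{U_{k,l}}{u_ku_{k+l}}=J(k,l)+J(k+l,k)=0.$$
The symbol in the statement thus equals $\langle U_{k,l},\,u_ku_{k+l}\rangle$. By Lemma \ref{Local}, only the real place contributes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NoRelation}]
Let $\eta$ be the positive fixed point of $g$. The other fixed point is less than $-1$. Consequently there is a $\delta>0$ with $g(y)\geq y+\delta$ on $[-1,0]$, and for $y\in[-1,1]$ we have $y+g(y)<0$ exactly when $y<-\eta$. Put $L=\lceil1/\delta\rceil+2$, and suppose that $\Delta$ satisfies (i), (ii) and (iii).

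Let $l\leq L$, and let $p\notin S$ divide $U_{k,l}$. Modulo $p$, the orbit is $l$-periodic from the index $k+2$ onwards. If $p$ has a period, then that period divides $l$, so $l\geq2$ and $u_k\equiv u_{k+l}$. Otherwise all $u_r$ with $r\geq1$ are units at $p$. In that case replace the factor $u_k$ in the product (i) by $u_{k'}$, where $k'\geq k+2$ and $k'\equiv k\pmod l$. By (ii) and (iii), the new product is a square modulo $p$. Hence so is $u_ku_{k'}$. We take $k'=k+l$ if $l\geq2$. If $l=1$ we take $k'=k+2$, so that $u_{k'}\equiv-u_{k+1}$. Summing over $p$ gives
$$\Jac{-u_ku_{k+1}}{U_{k,1}}=0,\qquad\qquad\Jac{u_ku_{k+l}}{U_{k,l}}=0\quad(2\leq l\leq L).$$

By Lemmas \ref{Local} and \ref{Symbol}, the first equation says that $\sigma(U_{k,1})\bigl(\sigma(u_ku_{k+1})+1\bigr)=1$. So $U_{k,1}<0$ and $u_ku_{k+1}>0$, which means that
$$u_{k+1}<-\eta\qquad\text{and}\qquad u_k<0.$$
By Lemma \ref{Symbol}, the other equations now say that for $2\leq l\leq L$,
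\begin{equation}\label{force}
u_{k+l}>0\quad\Longrightarrow\quad u_{k+l+1}>-u_{k+1}>\eta.
\end{equation}
While the orbit is negative, it increases by at least $\delta$ at each step. So $u_{k+l}>0$ for some $l$ with $2\leq l\leq L-1$. Applying (\ref{force}) to $l$ and then to $l+1$, we find that $u_{k+l+1}$ and $u_{k+l+2}$ both exceed $\eta$. This is impossible, since $g(y)<\eta$ whenever $y>\eta$.
\end{proof}

\end{document}
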